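% Claude. Autonomous unpublished manuscript
\magnification=\magstep1
\def\C{{\bf C}}
\def\Q{{\bf Q}}
\def\R{{\bf R}}
\def\Z{{\bf Z}}

\proclaim The Gross-Kohnen-Zagier theorem by holomorphic projection.

\proclaim 1.~Introduction.

Borcherds' generalization [B99, theorem 4.5] of the Gross-Kohnen-Zagier
theorem [G-K-Z] concerns an even lattice $M$ of signature $(2,n)$. It says
that the power series $A$ whose coefficients are the classes of the Heegner
divisors of $M$ is a vector valued modular form of weight $1+n/2$. We give a
short proof of this for all $M$ and all $n$ (theorem 4.3). We obtain the sharp
form of the theorem, in which $A$ has type $\rho_M^*$. In [B99] the series is
only placed in the span of the Galois conjugates of such forms, and the
conjugates were removed later by a rationality theorem of McGraw [McG].

The idea is to begin by pairing $A$ with a cusp form $h$ of type $\rho_M$ with
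rational coefficients. This has two effects. First, the $m$'th coefficient of
$\langle h,A\rangle$ has a Green function $\Phi_m$ which is an absolutely
convergent sum of elementary functions over the dual lattice of $M$.
Differentiating term by term shows that the forms $\partial\bar\partial\Phi_m$
are the coefficients of a cusp form, namely the holomorphic projection of $h$
times a theta function. Second, this is an ordinary cusp form of level 1, so
the linear relations between coefficients of such forms are spanned by
integral ones. Each relation makes a combination of the $\Phi_m$ equal to
$-\log|\Psi|^2$ for a meromorphic automorphic form $\Psi$, so the same
relation holds between divisor classes. Hence $\langle h,A\rangle$ is modular,
and letting $h$ vary shows that $A$ is modular.

There are three earlier approaches to the general theorem. Borcherds combines
the singular theta correspondence of [B98] with Serre duality and the
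algebraicity of Fourier coefficients of forms of higher level. Yuan, Zhang and
Zhang [Y-Z-Z] start from the theorem of Kudla and Millson [K-M] that the
cohomology classes are modular, and pass to divisor classes using the
vanishing of a first Betti number. The proof closest to ours is that of
Bruinier [Br], who also builds automorphic forms out of Green functions
attached to single Fourier coefficients. His Green functions are regularized
theta lifts, continued analytically by means of a spectral expansion. (The
last two proofs also work over totally real fields. For Shimura curves there
is a $p$-adic proof as well [B-D-G-R].)

The proof here needs no regularized integrals, analytic continuation of Green
functions, Serre duality, cohomology classes of cycles, or rationality
theorems beyond level 1. Its analytic ingredients are Poisson summation and
the Poincar\'e series of $SL_2(\Z)$. We also quote two classical facts about
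arithmetic subgroups of $O_{2,n}(\R)$ for $n\ge3$: their abelianizations are
finite, and the Koecher principle holds. On the other hand we get no product
expansions for the forms $\Psi$.

Several of the steps are borrowed. The theta function in section 3 is that of
[K-M], though we use only its transformation law. Our Green functions are
averages of those of Kudla [K], and the differentiation in theorem 3.2 is
essentially his. The link between Kudla's and Bruinier's Green functions by
holomorphic projection appears in [B-F] and [E-S]. The reduction to $n\ge3$ is
the embedding trick of [B98] and [B99], in the form of the pullback formula of
[Y-Z-Z]. What seems to be new is the use of $h$, which disposes of the
problems of convergence and of rationality at the same time.

\proclaim 2.~Modular forms.

In this section we fix notation and prove three lemmas about modular forms in
one variable.

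We write $v={\rm Im}(\tau)$ and $q^j=e^{2\pi ij\tau}$ for $\tau$ in the upper
half plane $H$. Inner products are extended $\C$-bilinearly, and $x^2$ means
$(x,x)$. Let $L$ be an even lattice of signature $(b^+,b^-)$ with dual $L'$.
The unitary Weil representation $\rho_L$ of $Mp_2(\Z)$ on $\C[L'/L]$ is given
on the standard generators by
$$\rho_L(T)e_\gamma=e^{\pi i\gamma^2}e_\gamma,\qquad
\rho_L(S)e_\gamma={\sqrt i^{\,b^--b^+}\over\sqrt{|L'/L|}}
\sum_{\delta\in L'/L}e^{-2\pi i(\gamma,\delta)}e_\delta.$$
It depends only on the discriminant form $L'/L$ and on $b^+-b^-\bmod 8$. The
bilinear pairing $\langle\,,\rangle$ for which the $e_\gamma$ are orthonormal
identifies the dual $\rho_L^*$ with $\rho_{L(-1)}$. For $\lambda\in L'$ we
write $e_\lambda$ for $e_{\lambda+L}$.

We say that a function $f$ on $H$ transforms with weight $w\in{1\over2}\Z$ and
type $\rho$ if $f(\tau+1)=\rho(T)f(\tau)$ and
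$f(-1/\tau)=\sqrt\tau^{\,2w}\rho(S)f(\tau)$. We call it a modular form if it
is also holomorphic on $H$ and at $i\infty$. The space $S_\kappa$ of scalar
cusp forms of level 1 and weight $\kappa$ has a basis of monomials
$\Delta E_4^aE_6^b$, whose coefficients are integers.

Choose an orthogonal decomposition $L\otimes\R=V_+\oplus V_-$ into positive
and negative definite subspaces, and for $x\in V_+\otimes\C$ put
$$\Theta_L(\tau,x)=\sum_{\lambda\in L'}
\exp\big(\pi i\tau\lambda_+^2+\pi i\bar\tau\lambda_-^2+(\lambda,x)\big)
e_\lambda.$$
Then $\Theta_L(\tau+1,x)=\rho_L(T)\Theta_L(\tau,x)$, and Poisson summation
applied to a Gaussian gives the classical formula
$$\Theta_L(-1/\tau,x/\tau)=\sqrt\tau^{\,b^+}\,\overline{\sqrt\tau}^{\,b^-}
e^{x^2/4\pi i\tau}\rho_L(S)\Theta_L(\tau,x).$$
We remove the exponential factor as one does for Taylor coefficients of Jacobi
forms (compare [E-Z, section 3]).

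\proclaim Lemma 2.1. Let $u(\tau)$ be either $E_2(\tau)/24$ or $1/8\pi v$.
Then every Taylor coefficient of degree $j$ at $x=0$ of
$v^{b^-/2}e^{-u(\tau)x^2}\Theta_L(\tau,x)$ transforms with weight
$j+(b^+-b^-)/2$ and type $\rho_L$.

Proof. Both choices of $u$ have period 1 and satisfy
$u(-1/\tau)=\tau^2u(\tau)+\tau/4\pi i$. So the substitution
$(\tau,x)\mapsto(-1/\tau,x/\tau)$ multiplies the function in the lemma by
$\sqrt\tau^{\,b^+-b^-}\rho_L(S)$. Comparing terms of degree $j$ in $x$ gives
lemma 2.1.

\proclaim Lemma 2.2. Let $M$ be a nonsingular even lattice and let
$\tau_0\in H$. Then $\C[M'/M]$ is spanned by the values at $\tau_0$ of cusp
forms of type $\rho_M$ which have rational coefficients and weights greater
than 2.

Proof. We first find a positive definite lattice $K$ with $\rho_K=\rho_M$, by
the usual gluing construction [N]. Choose a sublattice $M_0$ of finite index
in $M$ with an orthogonal basis. In $M_0$, replace each summand generated by a
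basis vector of norm $-2a<0$ by the orthogonal complement in $E_8^a$ of a
primitive vector of norm $2a$, such as the sum of one root from each copy of
$E_8$. As $E_8^a$ is unimodular, this changes neither the discriminant form
nor the signature mod 8. We get a positive definite lattice $K_0$, and we let
$K$ be its even overlattice corresponding to the isotropic subgroup $M/M_0$ of
$M_0'/M_0=K_0'/K_0$.

Expand $\Delta(\tau)e^{-E_2(\tau)x^2/24}\Theta_K(\tau,x)$ in the coordinates
of $x$ with respect to a basis of $K$. The Taylor coefficients have rational
$q$-expansions, and by lemma 2.1 they are cusp forms of type $\rho_M$ and
weight at least 12. If a linear form $\alpha$ on $\C[K'/K]$ kills all their
values at $\tau_0$, then
$$\sum_{\lambda\in K'}\alpha(e_\lambda)e^{\pi i\tau_0\lambda^2}
e^{(\lambda,x)}=0$$
for all $x$. For imaginary $x$ this is a Fourier series, so all its
coefficients vanish and $\alpha=0$. This completes the proof of lemma 2.2.

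The last lemma is Sturm's holomorphic projection [S]. For $\kappa>2$ and $m>0$
let $\mu_m$ be the probability measure on $v>0$ proportional to
$v^{\kappa-2}e^{-4\pi mv}dv$.

\proclaim Lemma 2.3. Suppose that the smooth function
$F(\tau)=\sum_{m\in\Z}F_m(v)q^m$ transforms with weight $\kappa>2$ and trivial
type, and decreases exponentially as $v\to\infty$. Then
$\sum_{m>0}\big(\int F_m\,d\mu_m\big)q^m$ lies in $S_\kappa$.

Proof. Applying $S$ twice shows that $F=0$ unless $\kappa$ is an even integer.
In that case let $f=\sum a_mq^m\in S_\kappa$ be the form having the same
Petersson product as $F$ with every element of $S_\kappa$. Take the products
of $f$ and $F$ with the $m$'th Poincar\'e series. We can unfold them because
$v^{\kappa/2}f$ and $v^{\kappa/2}F$ are bounded and $\kappa>2$, and we find
that $\int a_m\,d\mu_m=\int F_m\,d\mu_m$. The left hand side is $a_m$, which
gives lemma 2.3.

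\proclaim 3.~Green functions.

In this section we write down functions $\Phi_m$ with logarithmic
singularities along Heegner divisors, and show that their Levi forms are the
coefficients of a cusp form.

From now on $M$ is an even lattice of signature $(2,n)$, and $k=1+n/2$. Let
$P$ be one of the two components of
$$\{Z\in M\otimes\C\mid Z^2=0,\ (Z,\bar Z)>0\}.$$
Sending $Z$ to the plane $z$ spanned by its real and imaginary parts
identifies $P/\C^*$ with the Grassmannian $G(M)$ of positive definite planes.
This is contractible, and $P\to G(M)$ has a holomorphic section, given by
$(Z,\bar Z_0)=1$ for any fixed $Z_0\in P$. For $\lambda\in M\otimes\R$ put
$$Q(\lambda)=-\lambda^2/2,\qquad
R=R(\lambda,Z)=|(\lambda,Z)|^2/(Z,\bar Z).$$
Then $2R$ is the norm of the projection of $\lambda$ to $z$, so $Q+2R$ is a
positive definite quadratic form in $\lambda$. We write $\|\cdot\|$ for a
fixed Hermitian norm on $M\otimes\C$.

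Fix a cusp form $h=\sum_{j>0,\gamma}h(j,\gamma)q^je_\gamma$ of type $\rho_M$
and weight $w>2$ with rational coefficients, and put $\kappa=k+w$. For
integers $m$ and $\lambda\in M'$ let
$$c_m(\lambda)=h(m-Q(\lambda),\lambda+M),$$
which is 0 unless $Q(\lambda)<m$. For $m>0$ we define
$$\phi_m(r)=\int e^{-4\pi vr}d\mu_m(v)=(1+r/m)^{1-\kappa},\qquad
g_m(r)=\int_r^\infty\phi_m(t){dt\over t},$$
$$\Phi_m(Z)=c_m(0)\log(Z,\bar Z)
+\sum_{0\ne\lambda\in M'}c_m(\lambda)\,g_m(R(\lambda,Z)).$$

\proclaim Lemma 3.1. On any compact subset of $P$ the series for $\Phi_m$ and
all its derivatives converge absolutely and uniformly, once finitely many
terms are omitted. Near any $Z_0\in P$ the function
$$\Phi_m(Z)+\sum_{0\ne\lambda\in M',\ (\lambda,Z_0)=0}
c_m(\lambda)\log|(\lambda,Z)|^2$$
is smooth, and the sum in it has finitely many nonzero terms.

Proof. Only vectors with $Q(\lambda)<m$ occur. As $Q+2R$ is positive definite,
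all but finitely many of them satisfy $R\ge C\|\lambda\|^2$ on the compact
set, for some $C>0$. Every derivative of $R$ with respect to $Z$ and $\bar Z$
is $O(\|\lambda\|^2)$, and $g_m^{(j)}(r)=O(r^{1-\kappa-j})$ for large $r$. So
$g_m(R)$ and each of its derivatives is $O(\|\lambda\|^{2-2\kappa})$. Since
$v^{w/2}h$ is bounded we have Hecke's estimate $h(j,\gamma)=O(j^{w/2})$, so
$c_m(\lambda)=O(\|\lambda\|^w)$. The terms of the series are therefore
$$O(\|\lambda\|^{w+2-2\kappa})=O(\|\lambda\|^{-2k-(w-2)}),$$
and this is summable because $M'$ has rank $2k$ and $w>2$. For the finitely
many remaining terms we use the fact that $g_m(r)+\log r$ is smooth at $r=0$,
because $\phi_m(0)=1$. This completes the proof of lemma 3.1.

As $\log|(\lambda,Z)|^2$ is pluriharmonic where it is finite, the Levi form
$\partial\bar\partial\Phi_m$ extends smoothly to all of $P$. To evaluate it,
take $Z\in P$ with $(Z,\bar Z)=1$ and $W\in z^\perp\otimes\C$. For small
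$t\in\C$ the curve
$$Z_t=Z+tW-t^2W^2\bar Z/2\eqno(1)$$
lies in $P$, and these curves give all tangent vectors to $G(M)$ at $z$. We
write $\omega_m(Z,W)$ for the value of the Levi form on $W$. Away from the
singularities it is $\partial_t\partial_{\bar t}\Phi_m(Z_t)$ at $t=0$.

\proclaim Theorem 3.2. For every such $Z$ and $W$ the series
$\sum_{m>0}\omega_m(Z,W)q^m$ lies in $S_\kappa$.

Proof. We can scale $W$ so that $(W,\bar W)=-1$. Then
$(Z_t,\overline{Z_t})=1-|t|^2+O(|t|^4)$, so at $t=0$ the function
$R=R(\lambda,Z_t)$ satisfies
$$|\partial_tR|^2=R\,|(\lambda,W)|^2,\qquad
\partial_t\partial_{\bar t}R=|(\lambda,W)|^2+R.$$
Since $rg_m'(r)=-\phi_m(r)$, it follows that where $R>0$ we have
$$\partial_t\partial_{\bar t}\,g_m(R)
=(Rg_m''+g_m')|(\lambda,W)|^2+Rg_m'
=-\phi_m'(R)|(\lambda,W)|^2-\phi_m(R).$$
For $\lambda=0$ the last expression is $-1$, which is
$\partial_t\partial_{\bar t}\log(Z_t,\overline{Z_t})$ at $t=0$. So by lemma
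3.1
$$\omega_m(Z,W)=\sum_{\lambda\in M'}c_m(\lambda)
\big(-\phi_m'(R)|(\lambda,W)|^2-\phi_m(R)\big).\eqno(2)$$
Both $\phi_m'(R)|(\lambda,W)|^2$ and $\phi_m(R)$ are
$O(\|\lambda\|^{2-2\kappa})$ for the vectors that occur. So each half of this
sum converges absolutely and locally uniformly, and by continuity (2) also
holds at the singularities of $\Phi_m$.

Now apply lemma 2.1 with $L=M(-1)$, $V_+=z^\perp$, $V_-=z$, $u=1/8\pi v$ and
$x=sW+t\bar W$. The coefficient of $st$, multiplied by $4\pi$, is
$$\theta(\tau)=\sum_{\lambda\in M'}
\big(4\pi v|(\lambda,W)|^2-1\big)e^{-4\pi vR}q^{Q(\lambda)}e_\lambda.$$
So $\theta$ transforms with weight $2+(n-2)/2=k$ and type $\rho_M^*$. It is
bounded as $v\to\infty$ because $Q+2R$ is positive definite. Hence
$F=\langle h,\theta\rangle$ satisfies the conditions of lemma 2.3, and its
coefficients are
$$F_m(v)=\sum_{\lambda\in M'}c_m(\lambda)
\big(4\pi v|(\lambda,W)|^2-1\big)e^{-4\pi vR}.$$
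The integrals of $e^{-4\pi vR}$ and $4\pi ve^{-4\pi vR}$ against $\mu_m$ are
$\phi_m(R)$ and $-\phi_m'(R)$. The absolute convergence of the two halves of
(2) lets us integrate term by term, and we get
$\int F_m\,d\mu_m=\omega_m(Z,W)$. Theorem 3.2 now follows from lemma 2.3.

\proclaim 4.~Modularity of Heegner divisors.

In this section we turn theorem 3.2 into relations between Heegner divisors,
and deduce the main theorem 4.3.

Let $\Gamma$ be the group of automorphisms of $M$ that preserve $P$ and act
trivially on $M'/M$. A holomorphic automorphic form of weight $a\in\Z$ is a
$\Gamma$-invariant holomorphic function on $P$ which is homogeneous of degree
$-a$ and has at most polynomial growth in $\|Z\|$ on the set $(Z,\bar Z)=1$.
The growth condition says that it is holomorphic at the cusps. A meromorphic
automorphic form of weight $a$ is a nonzero meromorphic function on $P$,
homogeneous of degree $-a$, some positive power of which is a quotient of
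holomorphic automorphic forms. So it is meromorphic at the cusps and
transforms under $\Gamma$ by a character of finite order.

For $n\ge3$ we use the following two standard facts.
\item{(a)} The abelianization of $\Gamma$ is finite. Indeed $\Gamma$ is a
lattice in $O_{2,n}(\R)$, which is almost simple of real rank 2, so $\Gamma$
has Kazhdan's property (T). See [B-H-V, chapter 1].
\item{(b)} The conditions at the cusps are automatic (the Koecher principle):
every nonzero homogeneous $\Gamma$-invariant meromorphic function on $P$ is a
meromorphic automorphic form. See [B-B, section 10].

\noindent For $0\ne\lambda\in M'$ let $[\lambda]$ be the divisor of zeros of
$(\lambda,Z)$, which we regard as a divisor on $P$ or on $G(M)$. It is 0
unless $Q(\lambda)>0$. We let $[0]$ be a formal symbol. The Heegner divisor
$y_{-m,\gamma}$ is the locally finite sum of the $[\lambda]$ with
$\lambda\in M+\gamma$ and $Q(\lambda)=m$; in particular $y_{0,0}=[0]$. The
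class group $HeegCl(M)$ is the group generated by the $y_{-m,\gamma}$, modulo
those of its elements which have the form $a\,y_{0,0}+{\rm div}(\Psi)$ for a
meromorphic automorphic form $\Psi$ of weight $a$. The generating series of
the classes is
$$A_M=\sum_{m\ge0}\sum_{\gamma\in M'/M}y_{-m,\gamma}\,q^me_\gamma
=\sum_{\lambda\in M'}[\lambda]\,q^{Q(\lambda)}e_\lambda.$$
(In [B99] the symbol $y_{0,0}$ goes with weight $1/2$, and in theorem 4.1 and
example 5.4 there a pair $\pm\lambda$ contributes its hyperplane once. Our
classes are twice those, which does not affect the theorem.)

\proclaim Theorem 4.1. Suppose that $n\ge3$, that $h$ is as in section 3, and
that $\ell$ is a linear form on $HeegCl(M)\otimes\C$. Then the formal series
$\langle h,\ell(A_M)\rangle$ lies in $S_\kappa$.

Proof. We have $\langle h,A_M\rangle=\sum_{m>0}B_mq^m$, where
$B_m=\sum_{\lambda\in M'}c_m(\lambda)[\lambda]$ is a finite rational
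combination of Heegner divisors. As $S_\kappa$ has a finite basis with
rational coefficients, it is cut out from the space of all series
$\sum_{m>0}a_mq^m$ by finite relations $\sum r_ma_m=0$ with $r_m\in\Z$. So we
must show that $\sum r_mB_m=0$ in $HeegCl(M)\otimes\C$ for each such relation
satisfied by $S_\kappa$. Put
$$c(\lambda)=\sum r_mc_m(\lambda),\qquad \Phi=\sum r_m\Phi_m.$$
The function $c$ takes finitely many values on vectors with $Q(\lambda)\ge0$,
and after scaling the relation we can assume that these are integers.

By theorem 3.2 we have $\sum r_m\omega_m(Z,W)=0$ for all $Z$ and $W$. Since
$$\Phi(tZ)=\Phi(Z)+c(0)\log|t|^2,$$
this says that the pullback of $\Phi$ to $G(M)$ by a holomorphic section of
$P$ has zero Levi form. A smooth real function with zero Levi form is locally
the real part of a holomorphic function. So by lemma 3.1 the pullback is
locally $-\log|\psi|^2$, where $\psi$ is meromorphic with divisor
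$\sum_{\lambda\ne0}c(\lambda)[\lambda]$. The functions $\psi$ are unique up to
constants of absolute value 1, and $G(M)$ is simply connected, so they can be
chosen to patch together. Extending the result to $P$ by homogeneity of degree
$-c(0)$ gives a meromorphic function $\Psi$ with
$$|\Psi|^2=e^{-\Phi},\qquad
{\rm div}(\Psi)=\sum_{\lambda\ne0}c(\lambda)[\lambda].$$
The function $\Phi$ is $\Gamma$-invariant, so $\Psi$ transforms under $\Gamma$
by a unitary character. By (a) a power of $\Psi$ is invariant, and then by (b)
$\Psi$ is a meromorphic automorphic form of weight $c(0)$. Hence
$\sum r_mB_m=c(0)y_{0,0}+{\rm div}(\Psi)$ has class 0. This completes the
proof of theorem 4.1.

To deal with small $n$ we compare $M$ with the lattice
$\tilde M=M\oplus\Z\epsilon$, where $\epsilon^2=-2$. Put
$$\vartheta(\tau)=\sum_{x\in{1\over2}\Z}q^{x^2}e_{x\epsilon}.$$
By lemma 2.1 this is a modular form of weight $1/2$ and type
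$\rho_{\Z\epsilon}^*$.

\proclaim Lemma 4.2. There is a homomorphism from $HeegCl(\tilde M)$ to
$HeegCl(M)$ which takes $A_{\tilde M}$ to $A_M\otimes\vartheta$.

Proof. Choose the cone $\tilde P$ of $\tilde M$ to contain $P$, so that $P$ is
the irreducible divisor $[\epsilon]$. Any divisor on $\tilde P$ can be written
as $bP+D$, where $P$ is not a component of $D$, and we define
$${\rm res}(a\,y_{0,0}+bP+D)=(a+b)y_{0,0}+D|_P.$$
For $\lambda\in M'$ and $x\in{1\over2}\Z$ we have
${\rm res}[\lambda+x\epsilon]=[\lambda]$, whether or not $\lambda=0$. Since
$Q(\lambda+x\epsilon)=Q(\lambda)+x^2$, this gives
${\rm res}(A_{\tilde M})=A_M\otimes\vartheta$.

It remains to check that res is well defined on classes. Let $\Psi$ be a
meromorphic automorphic form for $\tilde M$ with weight $a$ and divisor
$bP+D$. The restriction $\Psi^\flat$ of $\Psi(Z)/(\epsilon,Z)^b$ to $P$ is
homogeneous of degree $-a-b$ and has divisor $D|_P$, so we need only show that
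it is a meromorphic automorphic form. The map $\Psi\mapsto\Psi^\flat$ is
multiplicative, so we can assume that $\Psi$ is a holomorphic automorphic
form. Then $\Psi^\flat$ is holomorphic, and it is $\Gamma$-invariant because
$\Gamma$ embeds in the group of $\tilde M$ as a subgroup fixing $\epsilon$.
For the growth condition take $W=\epsilon$ in (1), so that
$(\epsilon,Z_t)=-2t$ and $(Z_t,\overline{Z_t})=(1-|t|^2)^2$. The maximum
principle applied to $\Psi(Z_t)/(-2t)^b$ gives
$$|\Psi^\flat(Z)|\le\max_{|t|=1/2}|\Psi(Z_t)|.$$
On this circle $(Z_t,\overline{Z_t})=9/16$ and $\|Z_t\|=O(\|Z\|)$, so the
right hand side has polynomial growth in $\|Z\|$. This completes the proof of
lemma 4.2.

\proclaim Theorem 4.3. Let $M$ be any even lattice of signature $(2,n)$. Then
$HeegCl(M)\otimes\C$ is finite dimensional, and
$A_M=\sum_{m,\gamma}y_{-m,\gamma}q^me_\gamma$ lies in its tensor product with
the space of holomorphic modular forms of weight $1+n/2$ and type $\rho_M^*$.

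Proof. It is enough to show that $f=\ell(A_M)$ is such a modular form for
every linear form $\ell$ on $HeegCl(M)\otimes\C$. Indeed the map
$\ell\mapsto\ell(A_M)$ is injective, so it then embeds the dual of
$HeegCl(M)\otimes\C$ in a finite dimensional space of modular forms, and $A_M$
is the corresponding tensor. The series $f$ is a formal power series in
$p=q^{1/N}$ for some $N$, and its exponents are those required by
$\rho_M^*(T)$. So we have to prove that it converges on $H$ and transforms
correctly under $S$.

Suppose first that $n\ge3$, and take any $\tau_0\in H$. By lemma 2.2 there are
cusp forms $h_1,\ldots,h_d$ as in section 3, of weights $w_i$, whose values at
$\tau_0$ are a basis of $\C[M'/M]$. By theorem 4.1 each
$\langle h_i,f\rangle$ is a cusp form of weight $k+w_i$. Cramer's rule now
shows that $f$ is the expansion at $p=0$ of a meromorphic function on the disc
$|p|<1$ with no pole at $p(\tau_0)$. This function is determined by $f$, so it
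does not depend on $\tau_0$. It therefore has no poles, and $f$ converges on
$H$. The transformation laws of $h_i$ and $\langle h_i,f\rangle$ give
$$\big\langle\rho_M(S)h_i(\tau_0),\
f(-1/\tau_0)-\sqrt{\tau_0}^{\,2k}\rho_M^*(S)f(\tau_0)\big\rangle=0$$
for all $i$. So the second argument vanishes, which is the required law.

For $n<3$ we use downward induction on $n$. By lemma 4.2 and the theorem for
$\tilde M$, the series $f\otimes\vartheta$ is a modular form of weight $k+1/2$
and type $\rho_{\tilde M}^*=\rho_M^*\otimes\rho_{\Z\epsilon}^*$. One component
of $\vartheta$ is
$$\sum_{x\in\Z}q^{x^2}=\prod_{j>0}(1-q^{2j})(1+q^{2j-1})^2,$$
which has no zeros for $|q|<1$. Dividing by it shows that $f$ converges on
$H$. As $\vartheta$ never vanishes, the transformation laws of
$f\otimes\vartheta$ and $\vartheta$ imply that of $f$. This completes the
proof of theorem 4.3.

\proclaim 5.~Examples.

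In this section we follow the proof in two familiar cases.

{\bf Example 5.1.} Take $M=II_{2,26}$ and $h=\Delta$, so that $k=14$ and
$\kappa=26$. The space $S_{26}$ is spanned by $\Delta E_{14}=q-48q^2+\cdots$,
so it satisfies the relation $48a_1+a_2=0$. Here $B_1=y_{0,0}$ and
$B_2=y_{-1,0}-24y_{0,0}$, and we find that $y_{-1,0}+24y_{0,0}=0$, in
agreement with [B99, example 5.4]. The form $\Psi$ with
$-\log|\Psi|^2=48\Phi_1+\Phi_2$ has weight 24 and has double zeros along the
hyperplanes of the norm $-2$ vectors. So up to a constant it is the square of
Borcherds' form of weight 12, and the proof expresses $\log|\Psi|$ as a
lattice sum converging absolutely at every point off these hyperplanes.

{\bf Example 5.2.} Take $M$ to be the sum of $II_{1,1}$ and a lattice
generated by a vector of norm $2N$. Then $G(M)=H$, and the $y_{-m,\gamma}$ are
sums of Heegner points of level $N$. Theorem 4.3 gives a form of weight $3/2$,
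and [B99, example 5.1] explains how to translate this into the language of
[G-K-Z]. The automorphic forms giving the relations are constructed on the 3
dimensional Grassmannian of the sum of $M$ and two copies of $\Z\epsilon$, and
are then restricted twice by lemma 4.2. Facts (a) and (b) both fail in general
for modular curves. It is the passage through dimension 3 that makes the
characters have finite order and the forms meromorphic at the cusps.

\proclaim References.

\item{[B-B]} W. L. Baily, A. Borel, Compactification of arithmetic quotients
of bounded symmetric domains. Ann. of Math. 84 (1966), 442--528.
\item{[B-H-V]} B. Bekka, P. de la Harpe, A. Valette, ``Kazhdan's property
(T)'', Cambridge University Press, 2008.
\item{[B-D-G-R]} L. Beneish, H. Darmon, L. Gehrmann, M. Roset, The
Gross-Kohnen-Zagier theorem via $p$-adic uniformization. arXiv:2403.18688.
\item{[B98]} R. E. Borcherds, Automorphic forms with singularities on
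Grassmannians. Invent. Math. 132 (1998), 491--562.
\item{[B99]} R. E. Borcherds, The Gross-Kohnen-Zagier theorem in higher
dimensions. Duke Math. J. 97 (1999), 219--233. Corrected version:
alg-geom/9710002.
\item{[Br]} J. H. Bruinier, Regularized theta lifts for orthogonal groups over
totally real fields. J. Reine Angew. Math. 672 (2012), 177--222.
\item{[B-F]} J. H. Bruinier, J. Funke, On two geometric theta lifts. Duke
Math. J. 125 (2004), 45--90.
\item{[E-S]} S. Ehlen, S. Sankaran, On two arithmetic theta lifts. Compositio
Math. 154 (2018), 2090--2149.
\item{[E-Z]} M. Eichler, D. B. Zagier, ``The theory of Jacobi forms'',
Birkh\"auser, 1985.
\item{[G-K-Z]} B. H. Gross, W. Kohnen, D. B. Zagier, Heegner points and
derivatives of $L$-series. II. Math. Ann. 278 (1987), 497--562.
\item{[K]} S. S. Kudla, Central derivatives of Eisenstein series and height
pairings. Ann. of Math. 146 (1997), 545--646.
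\item{[K-M]} S. S. Kudla, J. J. Millson, Intersection numbers of cycles on
locally symmetric spaces and Fourier coefficients of holomorphic modular forms
in several complex variables. Publ. Math. IHES 71 (1990), 121--172.
\item{[McG]} W. J. McGraw, The rationality of vector valued modular forms
associated with the Weil representation. Math. Ann. 326 (2003), 105--122.
\item{[N]} V. V. Nikulin, Integral symmetric bilinear forms and some of their
applications. Math. USSR Izv. 14 (1980), 103--167.
\item{[S]} J. Sturm, Projections of $C^\infty$ automorphic forms. Bull. Amer.
Math. Soc. 2 (1980), 435--439.
\item{[Y-Z-Z]} X. Yuan, S.-W. Zhang, W. Zhang, The Gross-Kohnen-Zagier theorem
over totally real fields. Compositio Math. 145 (2009), 1147--1162.

\bye
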